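# The Weighted Unified Bound for Online Binary Search Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix any reference tree $T$. We give a deterministic online binary search tree whose amortized cost for a search $x$ is $O(1+d_T(x,y)+\log r(y))$ for the best key $y$. Here $d_T$ is distance in $T$, and $r(y)$ is the recency rank of $y$. One choice of $T$ gives the unified bound, recently achieved offline by van der Hoog, Rotenberg and Rutschmann and online by Cao, Qi and Wang. Other choices can beat that bound by a factor $\Theta(\log n)$. A randomized version competes with all $T$ at once. It is $O(\log k)$-competitive with the optimal $k$-finger strategy for every $k\ge2$, which is tight. The previous online ratio was $O(\log^7k)$.

## 1. Introduction

A binary search tree (BST) on $[n]$ serves searches $X=(x_1,\dots,x_m)$. Each search starts at the root. Pointer moves and rotations cost one, and other computation is free. Logarithms are binary.

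Let $r_t(y)$ be the number of distinct keys among $x_s,\dots,x_{t-1}$, where $s<t$ is the last time $y$ was searched. Put $r_t(y)=n$ if there is no such time. Iacono's *unified bound* [3, 4] is
$$\mathrm{UB}(X)=\sum_t\min_y\log\bigl(1+|x_t-y|+r_t(y)\bigr).$$

### Previous results

* Van der Hoog, Rotenberg and Rutschmann [1] give an **offline** BST of cost $O(m+\log\operatorname{reg}X)$. In their setting every key occurs in $X$, and $\operatorname{reg}X=\prod_{t\ge2}\min_{s<t}(t-s)\max\{1,|x_t-x_s|\}$. Since $r_t(x_s)\le t-s$, we have $\mathrm{UB}(X)=O(m+\log\operatorname{reg}X)$.
* Cao, Qi and Wang [2] give a deterministic **online** BST of cost $O(\mathrm{UB}(X))$. They also support insertions and deletions.
* Iacono and Langerman [5] prove that Greedy satisfies the *weighted dynamic finger* bound. Equivalently [6], it matches one finger moving in the best static BST. This bound adapts the notion of distance to the input, but it uses only the previous search.
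* Let $F^k_T(X)$ be the least cost of serving $X$ with $k$ fingers in a static BST $T$, where a search costs one plus the distance moved. Put $F^k=\min_TF^k_T$. Chalermsook, Goswami, Kozma, Mehlhorn and Saranurak [7] achieve $O(\log k)F^k$ offline and show that this factor is optimal. Online, they achieve $O(\log^7k)F^k$ plus a function of $n$, using randomization. They pose narrowing this gap as an open problem. For almost complete $T$, an additive overhead $O(m\log k\log\log n)$ is achieved in [8].

### New results

For a BST $T$ on $[n]$, define the *weighted unified bound*
$$\mathrm{WUB}_T(X)=\sum_t\min_y\bigl(1+d_T(x_t,y)+\log r_t(y)\bigr).$$
A version that allows only the last $\ell$ searches as $y$ appears in [7], with a loss of order $\ell!$ or more.

**Theorem 1.** For every BST $T$ on $[n]$ there is a deterministic online BST that serves every $X$, from any initial tree, at cost $O(n+\mathrm{WUB}_T(X))$. The implied constant is absolute.

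To our knowledge, this bound was not known even offline.

**Theorem 2.** One randomized online BST serves every fixed $X$ at expected cost $O(n^2+\min_T\mathrm{WUB}_T(X))$.

**Proposition 3.**

(a) For each $n$ there is an explicit $T_0$ with $\mathrm{WUB}_{T_0}(X)=O(\mathrm{UB}(X))$ for all $X$.

(b) Let $w$ be any positive weights, and let $w[x,y]$ be the total weight of the keys between $x$ and $y$ inclusive. Then
$$\min_T\mathrm{WUB}_T(X)=O\Bigl(m+\sum_t\min_y\log\frac{r_t(y)\,w[x_t,y]}{\min(w_{x_t},w_y)}\Bigr).$$

(c) For all $k$ and $T$, we have $\mathrm{WUB}_T(X)\le F^k_T(X)+2m\log k+n$.

By (a), Theorem 1 contains the BST theorem of [1]. Up to the additive $n$, it also contains the total search bound of [2].

By (c), the algorithm of Theorem 2 has expected cost
$$O\bigl(F^k(X)+m\log k+n^2\bigr)\quad\text{for all $k$ simultaneously.}$$
Since $F^k\ge m$, this closes the gap in [7]. It also makes the $\log k$ overhead additive instead of multiplicative. If $T$ is given, Theorem 1 achieves $O(F_T^k+m\log k+n)$ deterministically.

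The improvement is strict.

**Proposition 4.** For large $n$ and every integer $1\le\ell\le(\log n)/20$, there is a sequence of length $m=\Theta(n)$, containing every key, such that $\min_T\mathrm{WUB}_T=O(m)$, while $\mathrm{UB}$ and all $F^k$ with $k\le2^{\ell-1}$ are $\Omega(m\log n/\ell)$.

Taking $\ell=1$ gains a factor $\Theta(\log n)$ over the bounds of [1], [2] and [5] simultaneously. Taking $\ell=\lfloor\sqrt{\log n}\rfloor$ gains $\Omega(\sqrt{\log n})$ over these bounds and over $\min_k\log(2k)F^k$.

Our results concern a fixed key set and BST cost only. The algorithm of Theorem 2, like the online algorithm of [7], uses exponential side computation.

### Approach

We turn each search into a walk in $T$ that starts at the best $y$. As in [3, 4], recently visited nodes are kept in levels of doubly exponential size. The difficulty is that each step of a walk has budget $O(1)$, although its node later sinks through about $\log\log n$ levels.

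We therefore move nodes between levels in bulk. A merge restructures only around a small separator between old and new nodes. The separator is paid for by nodes present on both sides, in the spirit of the coin argument of [1], and by jumps to new regions of $T$.

We work with Steiner-closed search trees on trees, introduced in [9] (see also [10]).

## 2. Search trees on $T$

View $T$ as an undirected tree of maximum degree three. For a node set $D$, let $\partial D$ be the set of its outside neighbours, and let $c(D)$ be its number of components. The *median* $\operatorname{med}(a,b,d)$ is the node common to the three paths between $a$, $b$ and $d$.

Let $\operatorname{cl}(W)$ be the set of medians of triples from $W$, with repetitions allowed. It consists of $W$ and the degree-three nodes of the subtree spanned by $W$. Call $W$ *closed* if $\operatorname{cl}(W)=W$. Then $\operatorname{cl}(W)$ is the least closed superset of $W$. We use two elementary facts.

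* **(C1)** A connected set $D$ with $|\partial D|\le2$ contains no median of three nodes outside $D$. A set $P$ is closed if and only if every component $D$ of $T-P$ has $|\partial D|\le2$.
* **(C2)** A closed set stays closed when a neighbour is added. After adding an arbitrary node, at most one further node restores closedness. Hence $|\operatorname{cl}(P\cup W)\setminus(P\cup W)|\le c(W)$ for closed $P$.

### 2.1 Reduction to BSTs

A *search tree* on a connected set $D$ has a root $v\in D$, whose subtrees are search trees on the components of $D-v$. The node set of a subtree is a *cluster*. Every connected subset has a unique highest node, which is an ancestor of all its nodes. A node counts as its own ancestor, and its *depth* is its number of ancestors.

A *top set* is an ancestor-closed set. A *rearrangement* of a top set $Q$ replaces the tree by another that has $Q$ as a top set and has the same subtrees hanging below $Q$. In a BST, this takes $O(|Q|)$ pointer moves and rotations, which visit all of $Q$ (see [14]).

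**Lemma 5.** Each search tree $S$ on $T$ determines a BST $\beta(S)$ such that rearranging $Q$ in $S$ corresponds to rearranging a set $\hat Q\supseteq Q$ in $\beta(S)$, with $|\hat Q|\le3|Q|$.

*Proof.* If the subtree of $v$ in the BST $T$ holds the keys $a,\dots,b$, call $a-1$, $v$ and $b+1$ the *corners* of $v$, omitting $0$ and $n+1$. The nodes with corner $k$ form a path $\Pi_k$ in $T$. The paths $\Pi_k$ and $\Pi_{k+1}$ meet at the deeper of $k$ and $k+1$. Thus $\Pi_I=\bigcup_{k\in I}\Pi_k$ is connected for every key interval $I$.

Define $\beta(S)$ recursively. For an interval $I$, take the $S$-highest node of $\Pi_I$, and make its smallest corner in $I$ the root.

Let $\hat Q$ be the set of corners of a top set $Q$. If $I$ meets $\hat Q$, then the highest node of $\Pi_I$ lies in $Q$, so the root chosen for $I$ lies in $\hat Q$. Hence $\hat Q$ is a top set. If $I$ misses $\hat Q$, then $\Pi_I$ lies in one component of $T-Q$. The BST on $I$ depends only on the search tree on that component, which the rearrangement preserves. ∎

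### 2.2 Trees defined by sequences

Let $P$ be closed, and let $\pi$ be a sequence that contains every node, possibly with repetitions. The forest $S(P;\pi)$ has one search tree on each component $D$ of $T-P$, defined recursively as follows. Let $d$ be the first element of $\pi$ in $D$. The root is $\operatorname{med}(a,b,d)$ if $\partial D=\{a,b\}$ has two elements, and is $d$ otherwise.

Every cluster has at most two boundary nodes. The tree on $D$ depends only on $D$ and on the order of first occurrences of its nodes in $\pi$. For $Q\supseteq P$, the set $Q\setminus P$ is a top set exactly when all components of $T-Q$ are clusters. In that case $Q$ is closed, and the hanging subtrees form $S(Q;\pi)$.

Equivalently, start with $P$ eliminated and scan $\pi$. On reading a node $d$ that is not yet eliminated, eliminate the median above, if there is one, and then $d$. After each prefix, the eliminated set is $\operatorname{cl}(P\cup\text{prefix})$.

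For any sequence $\alpha$, let $\operatorname{ht}(\alpha)$ be the largest depth of a node of $\alpha$ in $S(\emptyset;\alpha\pi)$. This does not depend on $\pi$. The set $\operatorname{cl}(\alpha)$ is a top set of that tree, and all its nodes have depth at most $\operatorname{ht}(\alpha)$.

**Lemma 6.** Let $P\subseteq R$ be closed.

(a) If $Q\supseteq P$ and $Q\setminus P$ is a top set of $S(P;\pi)$, then $\operatorname{cl}(Q\cup R)\setminus R$ is a top set of $S(R;\pi)$.

(b) The depth of $y\notin R$ in $S(R;\pi)$ exceeds its depth in $S(\emptyset;\pi)$ by at most $2$.

(c) If each component of $T-\operatorname{cl}(\alpha)$ meets at most one of the sequences $\sigma_1,\dots,\sigma_q$, then
$$\operatorname{ht}(\alpha\sigma_1\cdots\sigma_q)\le\operatorname{ht}(\alpha)+\max_i\operatorname{ht}(\sigma_i)+2.$$

*Proof.* Let $D$ be connected and disjoint from $P$, with $|\partial D|\le2$. Let $\pi_D$ be the shortest prefix of $\pi$ that meets $D$. We first show that
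$$D\text{ is a cluster of }S(P;\pi)\iff\partial D\subseteq\operatorname{cl}(P\cup\pi_D).\tag{1}$$
The set $D$ is a cluster exactly when all of $\partial D$ is eliminated before any node of $D$. By (C1), no node of $D$ is eliminated before the last element $d$ of $\pi_D$ is read. At that moment at most one other node is eliminated, followed by $d$. This gives (1).

(a) Let $E$ be a component of $T-\operatorname{cl}(Q\cup R)$, and let $D\supseteq E$ be the component of $T-Q$ containing it. A node $z\in\partial E$ either lies in $\partial D$, or lies in $D$ and is a median of three nodes of $Q\cup R$. In the second case, replace each of those nodes that lies in $Q$ by the first node outside $D$ on the path to it from $z$. The median is still $z$.

Therefore $\partial E\subseteq\operatorname{cl}(\partial D\cup R)$. By (1) for $D$, this set lies in $\operatorname{cl}(R\cup\pi_E)$. By (1) again, $E$ is a cluster of $S(R;\pi)$.

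(b) Let $D$ be the component of $T-R$ containing $y$. It has the same tree in $S(\partial D;\pi)$. Let $Q$ be the set of ancestors of $y$ in $S(\emptyset;\pi)$, which is closed. By (a), $\operatorname{cl}(Q\cup\partial D)\setminus\partial D$ is a top set containing $y$. By (C2), it has at most $|Q|+2$ nodes.

(c) A node of $\sigma_i$ has at most $\operatorname{ht}(\alpha)$ ancestors in $\operatorname{cl}(\alpha)$. If it lies outside $\operatorname{cl}(\alpha)$, its component has the same tree as in $S(\operatorname{cl}(\alpha);\sigma_i\pi)$. Apply (b). ∎

### 2.3 A machine with constant-time access to neighbours

Consider a machine whose state is a forest $S(P;\pi)$. Call $P$ the *hand*. There are three unit-cost operations.

* **Open:** add the root of one tree of the forest to $P$.
* **Close:** the inverse of Open.
* **Pop:** add to $P$ any neighbour of $P$ in $T$, however deep it is in the forest.

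The machine may change $\pi$ for free if the forest stays the same. It starts with $P=[n]$. A *phase* ends whenever $P$ becomes empty.

**Lemma 7.** An online BST can simulate the machine, phase by phase, at total cost $O(n+\text{number of operations})$. In each phase it visits every key that enters the hand.

*Proof.* Consider a cluster with boundary $\{a,b\}$. The interior nodes of the $a$–$b$ path form a top set of its tree. We view them as the internal nodes of a full binary tree whose leaves are the edges of the path, in order. Call this the *path tree*. Each interior node has at most one branch off the path, which hangs from it as an extra child. The path tree is heap-ordered by the first occurrence in $\pi$ of a node or its branch.

Replacing a maximal path tree by any full binary tree on the same ordered leaves gives another search tree. We use this freedom to store path trees differently.

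Open splits at most one path tree at its root, and Close joins at most two. In a component with two boundary nodes, Pop deletes an end leaf of the path tree together with its parent. In a component with boundary $\{a\}$ and root $v$, Pop is either an Open or the same deletion in the path tree between $a$ and $v$.

We use 2–3 finger trees [11]. A finger tree stores a sequence at the leaves of an ordered tree of bounded degree. Insertion and removal at either end take amortized time $O(1)$. Concatenating lengths $p\le q$ takes amortized time $O(\log(2+p))$. Each operation discards nodes from the root downwards and builds new nodes above the remaining subtrees. The number of these nodes is proportional to the time.

For a path tree $F$, define nested sequences $\mathsf L(F)$ and $\mathsf R(F)$. If $F$ is a leaf, both consist of that leaf. If $F$ has subtrees $F_1,F_2$, then:

* $\mathsf L(F)$ is $\mathsf L(F_1)$ with $\mathsf R(F_2)$ appended as a single item;
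* $\mathsf R(F)$ is $\mathsf R(F_2)$ with $\mathsf L(F_1)$ prepended as a single item.

Store $F$ in either form, with every sequence a finger tree. Replacing each node with $d$ children by $d-1$ binary nodes gives a full binary tree on the edges of the path, as required. The representation is mirror-symmetric, so the orientation of the path is irrelevant.

Splitting, joining and converting between the two forms each take $O(1)$ end operations. To delete the first leaf $e$, write
$$\mathsf L(F)=[e,\mathsf R(G_1),\dots,\mathsf R(G_q)].$$
Remove the first two items, convert $\mathsf R(G_1)$ to $\mathsf L(G_1)$, and concatenate it with the remainder. The result is $\mathsf L$ of the new path tree. The last leaf is handled symmetrically.

Use the additional potential $\sum\log(1+\text{length})$, summed over all sequences. An end operation raises it by at most $1$. Concatenating lengths $p\le q$ lowers it by at least $\log(1+p)-1$. So every machine operation has amortized cost $O(1)$.

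Each operation alters only top sets of the trees hanging from the hand. Hence the nodes altered or held during a phase form a top set before and after that phase, and the subtrees below them are unchanged. The phase is thus one rearrangement, and Lemma 5 applies. The first phase rearranges the entire initial BST, at cost $O(n)$. ∎

We also use a derived operation. **Pull**$(y)$ changes the hand from $P$ to $\operatorname{cl}(P\cup\{y\})$. It opens all ancestors of $y$ and then closes those outside $\operatorname{cl}(P\cup\{y\})$, which Lemma 6(a) permits. By Lemma 6(b), its cost is at most a constant times the depth of $y$ in $S(\emptyset;\pi)$. It can be run backwards at the same cost.

## 3. Ranks

We need a growing balanced search tree in which neighbours in $T$ have almost the same ancestors. Fix $B=500$.

For $\rho:[n]\to\{0,1,2,\dots\}$, put $Z_i=\{v:\rho(v)\ge i\}$ and $Z=Z_1$. For $i\ge1$, a *bag* of rank $i$ is the set of rank-$i$ nodes in one component of $T-Z_{i+1}$. Call $\rho$ *valid* if:

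* every $Z_i$ is closed;
* the ranks of adjacent nodes differ by at most one;
* every bag has at most $B$ nodes.

Start from $\rho=0$. The procedure **Insert**$(\Gamma)$ first gives rank $1$ to all nodes of $\operatorname{cl}(Z\cup\Gamma)\setminus Z$. It then applies the following rules as long as possible.

1. If $u,v$ are adjacent and $\rho(v)\le\rho(u)-2$, increment $\rho(v)$.
2. If a bag $G$ of rank $i$ has more than $B$ nodes, increment at most two of its nodes, so that $Z_{i+1}$ stays closed and $G$ breaks into bags of size at most $|G|/2$.

Rule 1 preserves closedness by (C2). To apply Rule 2, let $D$ be the component of $T-Z_{i+1}$ containing $G$. The set $G=Z_i\cap D$ is closed, so the subtree it spans is a subdivision of a tree on $G$. Increment a centroid $z$ of that tree. If $\partial D=\{a,b\}$ and $\operatorname{med}(a,b,z)\ne z$, increment this median too. It lies in $G$ because $Z_i$ is closed.

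**Lemma 8.** Let $N$ count the nodes that receive rank $1$ in the first steps of a sequence of Inserts. Then the total number of rank increments is at most $3N$, the set $Z$ has at most $2N$ nodes, and all ranks are $O(\log(2+N))$. At most $48N/B$ nodes enter $Z$ by Rule 1. In particular, Insert terminates with a valid $\rho$.

*Proof.* Consider any moment, and put $n_i=|Z_i|$. At most $3n_{i+1}$ nodes have entered $Z_i$ by Rule 1, since each is adjacent to $Z_{i+1}$.

Consider $\sum_G\max(0,|G|-B/2)$ over the bags of rank $i$. This sum rises only when a node enters $Z_i$, and then by at most $1$. Rule 2 at rank $i$ lowers it by at least $B/2$. So that rule has been applied at most $2n_i/B$ times at rank $i$. Consequently
$$n_1\le N+3n_2,\qquad n_i\le3n_{i+1}+\tfrac4Bn_{i-1}\quad(i\ge2).$$
Downward induction gives $n_i\le\frac8Bn_{i-1}$ for $i\ge2$, and hence $n_1\le2N$. All claims follow. ∎

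For valid $\rho$, let $\langle\rho\rangle$ list $Z$ by decreasing rank, breaking ties by key. For a node $v$ and each $i\ge\max(1,\rho(v))$, take the rank-$i$ bag of the component of $T-Z_{i+1}$ containing $v$. Let $\operatorname{Up}_\rho(v)$ be the union of these bags. For a set $C$, put $\operatorname{Up}_\rho(C)=\bigcup_{v\in C}\operatorname{Up}_\rho(v)$.

* **(U1)** $|\operatorname{Up}_\rho(v)|\le B\max\rho$. If $z\in\operatorname{Up}_\rho(v)$, then $\operatorname{Up}_\rho(z)\subseteq\operatorname{Up}_\rho(v)$.
* **(U2)** If $u,v$ are adjacent, then $|\operatorname{Up}_\rho(v)\setminus\operatorname{Up}_\rho(u)|\le B$. Indeed, they share their bags at all ranks $i\ge\max(1,\rho(u),\rho(v))$, and their ranks differ by at most one.
* **(U3)** In $S(\emptyset;\langle\rho\rangle\pi)$, all ancestors of $v\in Z$ lie in $\operatorname{Up}_\rho(v)$. Indeed, each $Z_i$ is a closed prefix and hence a top set. So the cluster of an ancestor of rank $i$ lies within one component of $T-Z_{i+1}$.

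In particular, $\operatorname{ht}\langle\rho\rangle\le B\max\rho$. Running Insert$([n])$ once gives a fixed sequence $\tau$ of all nodes with height $O(\log n)$.

## 4. Serving a sequence of visits

Put $s_0=1$ and $s_j=2^{2^j}$ for $j\ge1$. Let $L\ge1$ be least with $s_L\ge n$.

Consider an online sequence of $M$ *visits* to nodes. For $0\le j\le L$, cut it into consecutive *$j$-epochs* of $s_j$ visits. A visit to $v$ is *$j$-fresh* if neither $v$ nor a neighbour of $v$ was visited earlier in the same $j$-epoch. Let $f_j$ count the $j$-fresh visits, so $f_0=M$. Put
$$\Phi=\sum_{j=0}^L2^jf_j.$$

**Theorem 9.** The machine can serve the visits online, bringing each visited node into the hand, with $O(n+\Phi)$ operations.

### 4.1 The algorithm

Between visits, the hand is empty and
$$\pi=\pi_0\pi_1\cdots\pi_L\tau.$$
Initially all $\pi_j$ are empty, and $n$ Close operations produce this state. Each level $j\ge1$ has its own rank function, which is reset to zero at the start of each $j$-epoch.

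**Visiting $v$.** Let $u$ have least depth among $v$ and its neighbours. Pull $u$. If $u\ne v$, Pop $v$ and then return to the hand $\{v\}$ by running Pull$(u)$ backwards. Set $\pi_0=(v)$, which does not change the forest, and Close $v$. The cost is at most a constant times the depth of $u$.

**Merging.** After the visit, go through $j=1,\dots,L$ in order. If a $(j-1)$-epoch has just ended, merge $\sigma=\pi_{j-1}$ into level $j$ as follows.

Let $U$ and $A$ be the sets of nodes in $\sigma$ and $\pi_j$, respectively. A *separator* is a set $\Gamma\subseteq U$ that meets every path of $T$ from $U$ to $A$. This includes one-node paths, so $U\cap A\subseteq\Gamma$. Choose a separator minimizing
$$\lambda(\Gamma)=|\Gamma|+h\,c(\Gamma),\qquad h=B2^j.$$
Run Insert$(\Gamma)$ on the rank function $\rho$ of level $j$, obtaining $\rho'$. Replace $\pi_j$ by $\langle\rho'\rangle\sigma\pi_j$, and empty $\pi_{j-1}$. Lemma 11 below implements this change on the machine.

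When an $L$-epoch ends, Open all nodes, empty $\pi_L$, and Close all nodes. This costs $O(n)=O(s_L)$, and thus $O(M)$ overall.

By (C2), the first step of Insert$(\Gamma)$ adds at most $|\Gamma|+c(\Gamma)$ nodes to $Z$. So within each epoch, the quantity $N$ of Lemma 8 satisfies
$$N\le\sum\bigl(|\Gamma|+c(\Gamma)\bigr)\le\sum\lambda(\Gamma),\tag{2}$$
where the sums run over the merges into that level during the epoch.

### 4.2 The cost of visits

**Lemma 10.** At all times, $\operatorname{ht}(\pi_0\cdots\pi_j)=O(2^j)$, and the ranks of level $j$ are $O(2^j)$.

*Proof.* Suppose the sets merged into level $j$ in its current epoch have total size $u$. Then $N\le2u$, so $|Z|\le4u$, and $\pi_j$ has at most $5u$ distinct nodes. By induction, $\pi_j$ has at most $5^js_j$ distinct nodes. Lemma 8 now bounds the ranks by $O(2^j)$.

Every separator of the epoch lies in $Z$. Hence each component of $T-Z$ meets at most one merged sequence $\sigma$. Earlier rank lists inside $\pi_j$ only repeat nodes of $Z$ and can be ignored. Lemma 6(c) gives
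$$\operatorname{ht}(\pi_j)\le O(2^j)+\max_\sigma\operatorname{ht}(\sigma).$$
Summing a geometric series gives $\operatorname{ht}(\pi_j)=O(2^j)$. Lemma 6(c) with $q=1$ then bounds the height of the concatenation. ∎

Consider a visit, and let $j$ be largest such that it is $j$-fresh. If $j<L$, the node or one of its neighbours occurs in $\pi_0\cdots\pi_{j+1}$. If $j=L$, we use $\operatorname{ht}(\pi)=O(2^L+\log n)=O(2^L)$. In both cases the visit costs $O(2^j)$. So all visits together cost $O(\Phi)$.

### 4.3 Implementing a merge

**Lemma 11.** A merge takes $O(\lambda(\Gamma)+\text{number of rank increments})$ operations.

*Proof.* Write the old global sequence as $\pi=\sigma\eta$. Here $\eta=\pi_j\cdots\pi_L\tau$ begins with $\langle\rho\rangle$. The new sequence is $\pi'=\langle\rho'\rangle\sigma\eta$. Let $Z_i$ and $Z'_i$ refer to $\rho$ and $\rho'$, and note that $Z\subseteq A$. Put
$$C=\Gamma\cup\{v:\rho'(v)\ne\rho(v)\},\qquad Q=C\cup\operatorname{Up}_\rho(C)\subseteq Z'.$$
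We bring $Q$ into the hand, replace $\pi$ by $\pi'$, and Close all of $Q$. Four steps justify this.

*Step 1: $Q$ is a top set of $S(\emptyset;\pi')$, and hence closed.* Let $z\in Q$, and let $w\notin C$ be an ancestor of $z$, of rank $i$. By (U3), $w$ and $z$ are connected in $T-Z'_{i+1}$, and therefore in $T-Z_{i+1}$. So $w\in\operatorname{Up}_\rho(z)$, which lies in $Q$ by (U1).

*Step 2: $S(Q;\pi)=S(Q;\pi')$.* Let $E$ be a component of $T-Q$. Its ranks are unchanged. Since $\Gamma\subseteq Q$, it misses $A$ or misses $U$. If it misses $A$, it contains no node of $\langle\rho'\rangle$. If it misses $U$, then $\pi$ restricted to $E$ already begins with $\langle\rho'\rangle$ restricted to $E$. In both cases the order of first occurrences on $E$ is unchanged.

*Step 3: $|Q|=O(|C|+2^jc(\Gamma))$.* Put $C_0=\Gamma\cup(\operatorname{cl}(Z\cup\Gamma)\setminus Z)$. By (C2), it has at most $2c(\Gamma)$ components. List $C_0$ so that each node is adjacent to an earlier one, except for one *starting node* per component.

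Then list $C\setminus C_0$ in order of first increment. Consider such a node $v$.

* Suppose its first increment used Rule 1 with neighbour $u$. Since $\rho$ was valid, the rank of $u$ had already changed. So $v$ is adjacent to an earlier node.
* Suppose it used Rule 2. The overfull bag contained a node $u$ whose rank had already changed, since otherwise it would lie within an old bag. Components of $T-Z_{i+1}$ only shrink, so $v\in\operatorname{Up}_\rho(u)$.

Now form $\operatorname{Up}_\rho(C)$ in this order. A starting node contributes $O(2^j)$ nodes, by (U1) and Lemma 10. A node adjacent to an earlier one contributes at most $B$, by (U2). A node in $\operatorname{Up}_\rho(u)$ for an earlier $u$ contributes nothing.

*Step 4: reaching the hand $Q$.* Pull the starting nodes and Pop the rest of $C_0$, skipping nodes already held. Since $C_0\subseteq\operatorname{cl}(U\cup A)$, each Pull costs $O(2^j)$ by Lemma 10. The hand is now $R=\operatorname{cl}(C_0)\subseteq Q$.

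By (U1) and (U3), $\operatorname{Up}_\rho(C)$ is a top set of $S(\emptyset;\eta)$. Put
$$R'=\operatorname{cl}(R\cup\operatorname{Up}_\rho(C))\subseteq Q.$$
By Lemma 6(a), $R'\setminus R$ is a top set of $S(R;\eta)$. By (C1), a component of $T-R$ that meets $R'$ must meet $\operatorname{Up}_\rho(C)\subseteq A$. As $\Gamma\subseteq R$, that component misses $U$, so it has the same tree in $S(R;\sigma\eta)$. We can therefore Open all of $R'\setminus R$.

Each remaining node of $Q$ is adjacent to an earlier node of the list in Step 3. Pop these nodes in order. The total number of operations is $O(|Q|+2^jc(\Gamma))$. ∎

Let $\Lambda$ be the sum of $\lambda(\Gamma)$ over all merges at all levels. By Lemmas 8 and 11 and inequality (2), the merges cost $O(\Lambda)$. It remains to prove that $\Lambda=O(\Phi)$.

### 4.4 Separators are small

Fix a $j$-epoch, possibly unfinished. Let $K_1,\dots,K_q$ be its completed $(j-1)$-epochs. Let $U_i,A_i,\Gamma_i$ be the sets $U,A,\Gamma$ in the merge of $K_i$. Let $f$ be the total number of $(j-1)$-fresh visits in $K_1,\dots,K_q$, and put $o=\sum_i|U_i\cap A_i|$.

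**Lemma 12.** $\sum_i\lambda(\Gamma_i)\le5o+16hf$.

*Proof.* Each $\Gamma_i$ is optimal, so it suffices to exhibit separators that meet the bound. They may depend on the entire epoch.

*Anchors.* A set $W$ is *anchored* in $Y$ if each of its components meets $Y$. If $Y$ is closed, this property survives adding a neighbour of $W$ or a median of three nodes of $W$. Indeed, a median outside $W$ has whole components of $W$ in three different branches. It thus has nodes of $Y$ in three branches, and lies in $Y$.

Let $Y_i$ be the set of nodes of the $(j-1)$-fresh visits in $K_i$. The set visited in $K_i$ is anchored in $Y_i$, because the first visit to each of its components is fresh. Beyond visited nodes, the algorithm adds only neighbours and medians to its sequences. So $U_i$ is anchored in $\operatorname{cl}(Y_i)$, and by (C2),
$$\sum_ic(U_i)\le2f.$$
Similarly, all $U_i$ and $A_i$ are anchored in $Y=\operatorname{cl}(\bigcup_iY_i)$, and $|Y|\le2f$.

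*Stretches.* Let $H$ be the subtree spanned by $Y$. Its nodes outside $Y$ have degree two in $H$. They form at most $|Y|$ paths, which we call *segments*. A set anchored in $Y$ meets each segment in the union of a prefix and a suffix.

A *stretch* of merge $i$ is a maximal subpath of a segment that lies in $U_i\setminus A_i$. It lies in a prefix or suffix of the segment that is contained in $U_i$. Assign it to that end of the segment, choosing either end if both qualify. Each end receives at most one stretch per merge.

Call a stretch *near* if it lies within the first $h$ nodes counted from its end, and *far* otherwise. Let $g$ be the number of far stretches in the epoch.

At most $2|Y|$ far stretches are the first far stretch at their end. For any later one, in merge $i$, the first $h$ nodes from that end lie in $A_i$ because of the earlier far stretch. They also lie in $U_i$. In one merge, a node is counted in this way for at most two ends. Hence
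$$hg\le2h|Y|+2o.\tag{3}$$

*The separators.* Obtain $\Gamma_i^*$ from $(U_i\cap A_i)\cup(U_i\cap H)$ by deleting the interior nodes of the far stretches of merge $i$.

Take a path from $U_i$ to $A_i$, and let $b$ be its last node in $U_i$. If $b\in A_i$, then $b\in\Gamma_i^*$. Otherwise, let $b'\notin U_i$ be the next node. The component of $U_i$ containing $b$ lies on one side of the edge $bb'$. The component of $A_i$ containing the end of the path lies on the other side. Both meet $Y$, so $bb'$ is an edge of $H$. Thus $b\in U_i\cap H$, and $b$ is not interior to a stretch. So $\Gamma_i^*$ is a separator.

*Their sizes.* The sets $U_i\setminus A_i$ are pairwise disjoint. Counting overlaps, nodes of $Y$, nodes of near stretches and endpoints of far stretches gives
$$\sum_i|\Gamma_i^*|\le o+|Y|+2h|Y|+2g.$$

*Their components.* The set $U_i\cap H$ has at most $c(U_i)$ components. Deleting the interior of a stretch adds at most one.

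Adding $U_i\cap A_i$ creates no further component. To see this, let $z\in U_i\cap A_i$. Choose $y,y'\in Y$ in its components of $U_i$ and $A_i$, respectively. The path from $z$ to $\operatorname{med}(z,y,y')\in H$ lies in $U_i\cap A_i$, and none of its nodes is deleted. Therefore
$$\sum_ic(\Gamma_i^*)\le2f+g.$$

Finally, using $h\ge2$, inequality (3) and $|Y|\le2f$,
$$\sum_i\lambda(\Gamma_i^*)\le o+3h|Y|+2hg+2hf\le5o+7h|Y|+2hf\le5o+16hf.\qquad∎$$

### 4.5 Proof of Theorem 9

Let $\Delta$ be the sum of $|U\cap A|$ over all merges. Summing Lemma 12 over all epochs and levels gives
$$\Lambda\le5\Delta+32B\Phi.$$

To bound $\Delta$, consider the sum over $j$ of the number of distinct nodes in $\pi_j$. It starts at zero and is never negative. A visit raises it by one. A merge lowers it by $|U\cap A|$, and raises it by the number of nodes that enter $Z$ from outside $U\cup A$.

Such a node is either a median added in the first step of Insert, or is added by Rule 1. There are at most $\sum c(\Gamma)\le\Lambda/B$ nodes of the first kind. By Lemma 8 and (2), there are at most $48\Lambda/B$ of the second kind. Hence
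$$\Delta\le M+49\Lambda/B.$$
With $B=500$ we obtain $\Lambda\le5M+0.49\Lambda+32B\Phi$. Since $M\le\Phi$, this gives $\Lambda=O(\Phi)$. ∎

## 5. Proofs of the main theorems

### Proof of Theorem 1

For search $t$, choose a key $y_t$ attaining the minimum in $\mathrm{WUB}_T$. Visit the nodes of the path in $T$ from $y_t$ to $x_t$, in order. Then $M=\sum_t(1+d_T(x_t,y_t))$. By Theorem 9 and Lemma 7, an online BST serves the searches at cost $O(n+\Phi)$. It remains to bound $\Phi$.

Levels $0$ and $1$ contribute $O(M)$. Let $2\le j\le L$, so that $s_j=s_{j-1}^2$ and $s_{j-1}<n$. A $j$-fresh visit is either the first visit of its epoch or the first visit $y_t$ of a walk. We count three kinds.

1. **First visits of epochs.** They contribute at most $\sum_j2^j(1+M/s_j)=O(n+M)$.

2. **Visits $y_t$ with $r_t(y_t)>s_{j-1}$.** Here $2^j<2\log r_t(y_t)$. Summed over all such $j$, search $t$ contributes at most $4\log r_t(y_t)$.

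3. **Visits $y_t$ with $r_t(y_t)\le s_{j-1}$.** The key $y_t$ has been searched before, since $s_{j-1}<n$. By freshness, its last search ended before this epoch began. Its recency rank has not decreased since then. So it was among the $s_{j-1}$ most recently searched keys at the start of the epoch. Fresh visits in one epoch go to distinct nodes. Thus each epoch has at most $s_{j-1}$ such visits, and the first epoch has none. They contribute at most $\sum_j2^js_{j-1}M/s_j=O(M)$.

Therefore $\Phi=O\bigl(n+M+\sum_t\log r_t(y_t)\bigr)=O(n+\mathrm{WUB}_T(X))$. ∎

### Proof of Theorem 2

We use multiplicative weights with switching costs, following Blum and Burch [13]. The same method is used to learn a reference tree in [7].

Simulate the algorithm of Theorem 1 for each of the at most $4^n$ trees $T$. Rearranging a whole BST costs at most $b=O(n)$. So we may assume that the cost $a_t(T)$ of search $t$ is at most $b$. Switching from one algorithm to another also costs at most $b$.

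At time $t$, follow $T$ with probability $p_t(T)$ proportional to the weight $\exp(-\sum_{s<t}a_s(T)/b)$. Put $\bar a_t=\sum_Tp_t(T)a_t(T)$. Step $t$ multiplies the total weight by at most $1-\bar a_t/(2b)$. Comparing the final total with the weight of any one $T$ gives
$$\sum_t\bar a_t\le2\sum_ta_t(T)+2b\ln4^n.$$

Moreover, $p_{t+1}(T)\ge p_t(T)(1-a_t(T)/b)$. So consecutive choices can be coupled to differ with probability at most $\bar a_t/b$. The expected switching cost is then at most $\sum_t\bar a_t$. Theorem 1 completes the proof. ∎

## 6. Comparison with earlier bounds

### Proof of Proposition 3

**(a)** It suffices to construct $T_0$ with $d_{T_0}(x,y)=O(\log(2+|x-y|))$ for all $x,y$.

Define Build$(I,a,b)$ for a key interval $I$. Mark the middle key of $I$, its $a$-th smallest key and its $b$-th largest key, when they exist. Place the marked keys on top. Recurse on each remaining interval $I'$ with parameters $a',b'$. Set $a'=2a$ if the $a$-th smallest key exists and $I'$ lies to its right. Otherwise *reset* $a'=1$. Define $b'$ symmetrically. Let $T_0$ be Build$([n],1,1)$.

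Suppose $y$ is among the $\delta$ smallest keys in some call. We claim that $y$ is marked within $O(\log2\delta)$ further rounds. It remains among the $\delta$ smallest keys of its interval. A round without a reset has $a<\delta$ and doubles $a$. So, unless $y$ is marked first, two resets occur within $O(\log2\delta)$ rounds. At the second reset $a\le2\delta$, and the new interval of $y$ has fewer than $a$ keys. Every later round halves that interval. This proves the claim, and the same holds for the $\delta$ largest keys.

For $x<y$, the last call containing both keys marks a key in $[x,y]$. Each of $x$ and $y$ is then marked or lies within $y-x$ positions of an end of its new interval. The distance bound follows.

**(b)** Seidel and Aragon [12] show that the random treap $T$ with weights $w$ satisfies
$$\mathbb E\,d_T(x,y)=O\Bigl(1+\log\frac{w[x,y]}{\min(w_x,w_y)}\Bigr).$$
For each $t$, fix the key $y$ that minimizes the term on the right side of (b), and take expectations.

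**(c)** Take an optimal $k$-finger strategy. Suppose it uses $k'\le\min(k,m)$ fingers, and finger $i$ serves $m_i$ searches.

At the first use of a finger, choose $y=x_t$. The recency terms of these searches total at most
$$k'\log n=k'\log k'+k'\log(n/k')\le m\log k+n.$$
At every later use, let $y$ be the finger's previous position. Then $r_t(y)$ is at most the time since that finger was last used. These times sum to at most $m$ for each finger. By concavity, their logarithms total at most $\sum_im_i\log(m/m_i)\le m\log k$. The remaining terms total at most $F^k_T(X)$. ∎

### Proof of Proposition 4

Put $q=2^\ell$ and $p=\lfloor n^{1/3}\rfloor$. Choose $pq$ *active* keys, spaced at least $\sqrt n$ apart. For $g\in[q]$ and $i\in[p]$, let $z_{g,i}$ be the $((g-1)p+i)$-th active key.

*Round $i$* searches $z_{1,i},\dots,z_{q,i}$, each $\ell$ times in a row. A *pass* consists of rounds $1,\dots,p$. Let $X$ be the scan $1,\dots,n$ followed by $\lceil n/(pq\ell)\rceil$ passes.

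*The weighted unified bound.* Let the active keys form a path in $T$. The initial scan contributes $O(n)$, as it does in any BST. For $i>1$, the first search for $z_{g,i}$ in a round can use $y=z_{g,i-1}$, which has distance $1$ and recency rank $q$. It contributes $O(\ell)$, and each repetition contributes $O(1)$. Round $1$ contributes $O(q\log n)$ per pass. Hence $\mathrm{WUB}_T(X)=O(m)$.

*The unified bound.* After the first pass, consider the first search for a key within a round. Every other active key is at distance at least $\sqrt n$. The key itself and all inactive keys have recency rank at least $pq$. So each of these $\Omega(m/\ell)$ searches contributes $\Omega(\log n)$.

*The $k$-finger bound.* Fix any BST $T$ and any $g<g'$. For $i<i'$, the path from $z_{g,i}$ to $z_{g',i}$ meets the path from $z_{g,i'}$ to $z_{g',i'}$. Indeed, both contain the lowest common ancestor of $z_{g,i'}$ and $z_{g',i}$.

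Put $d=(\log p)/4$. The keys $z_{g,i}$ with $d_T(z_{g,i},z_{g',i})\le d$ are therefore within distance $2d$ of each other. There are at most $3\cdot2^{2d}=3\sqrt p$ of them. Since $q^2\sqrt p=o(p)$, in at least half of the rounds all $q$ keys have pairwise distance greater than $d$.

Let $k\le q/2$. In each such round, at least $q/2$ keys are served by a finger coming from another key of that round. Thus $F^k_T(X)=\Omega(m\log n/\ell)$. ∎

It remains open whether a deterministic online BST achieves $\min_T\mathrm{WUB}_T$ without being given $T$.
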